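# Linear optics cannot reach the Holevo capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wornell showed that, at $E\ll1$ photons per mode, direct detection of laser light falls short of the Holevo capacity by about $\log\log(1/E)$ nats per photon. We prove that this loss is unavoidable for every receiver built from passive linear optics, coherent ancillas, photon counters and unlimited feedforward, as conjectured by Chung, Guha and Zheng. The loss persists if the counters are replaced by arbitrary quantum measurements on up to $E^{-1+\varepsilon}$ modes at a time, and the exponent $-1$ is sharp. With detectors of any bounded size, the Holevo capacity is unattainable at every photon number. For photon counters we determine the gap up to constant factors for all $E$. Finally, adaptive linear optics with ancillas does strictly outperform every symbol-by-symbol quantum measurement, which answers a question of Rosati, Mari and Giovannetti.

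## 1. Introduction

### 1.1 Previous results

The pure-loss optical channel with $E$ received photons per mode has Holevo capacity
$$g(E)=(1+E)\log(1+E)-E\log E,$$
and coherent-state codewords achieve it [2]. Put $L=\log(1/E)$. Then $g(E)/E=L+1+o(1)$ as $E\to0$. Wang and Wornell [1] proved that the best photon efficiency of direct detection is
$$L-\log L+O(1). \tag{1}$$
They remarked that attempts to overcome this loss with other feasible receivers had failed. The main results on such receivers are as follows.

- Pulse-position modulation (PPM) attains (1) with constant term $\log2-1$ (Dolinar, Birnbaum, Erkmen and Moision [3]).
- Gaussian receivers with feedforward do no better than homodyne and heterodyne detection (Takeoka and Guha [4]).
- Photon counting with an adaptive displacement of each symbol is limited by (1) (Chung, Guha and Zheng [5]). These authors conjectured the same limit for general receivers with mode mixing, ancillas and feedback.
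- Adaptive interferometers with single-mode measurements do no better than symbol-by-symbol measurement, provided that no ancilla interacts with more than one mode (Rosati, Mari and Giovannetti [6]).

The restriction in [6] forbids a receiver to tap off part of the light, measure it, and remix the remainder according to the result. That case is left open in [6]. Its authors also note that, even for their class, there was no proof that the rate stays below the Holevo capacity.

### 1.2 The model

A code is a finitely supported random vector $\alpha\in\mathbb C^n$ with $\mathbb E\|\alpha\|^2\le nE$. The receiver gets the coherent state $|\alpha\rangle$.

A **$k$-mode receiver** may store all the light, add any number of coherent or vacuum ancillas, and apply arbitrary interferometers and displacements. At each step it destructively measures at most $k$ modes with an arbitrary finite-outcome POVM. The number of steps is finite but unrestricted, and every choice may depend on all earlier outcomes.

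Given the past outcomes, the unmeasured light is a coherent state whose amplitude is affine in $\alpha$. Known offsets can be absorbed into the POVMs. A receiver is therefore a finite decision tree. Each node measures $|U\alpha\rangle$ for a matrix $U$ with at most $k$ rows, and energy conservation gives
$$\sum_jU_j^*U_j\le I\quad\text{along every path.} \tag{2}$$
Conversely, every such tree can be built with vacuum ancillas.

Let $\mathsf C_k(E)$ be the supremum of $I(\alpha;\text{outcomes})/n$ over all $n$, codes and $k$-mode receivers. By Fano's inequality and outer coding, this is the operational capacity. We use two subclasses.

- $\mathsf C_{\rm sc}$ is the capacity of **semiclassical** receivers. Here each measurement is a displacement followed by a photon counter with an arbitrary finite cutoff.
- $\mathsf C_{\rm sym}$ is the capacity of one-mode receivers that make at most $n$ measurements. This class contains direct detection, every symbol-by-symbol quantum receiver, and the receivers of [6].

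Mutual information is lower semicontinuous, so limits of receivers obey the same bounds. In particular, $\mathsf C_{\rm sc}$ covers homodyne, heterodyne and continuous-time Dolinar receivers.

### 1.3 New results

**Theorem 1 (all photon numbers).**

(a) For every $k\ge1$ and every $E>0$, we have $\mathsf C_k(E)<g(E)$.

(b) Up to absolute constant factors, for all $E>0$,
$$g(E)-\mathsf C_{\rm sc}(E)\asymp\min\{1,\ E\log\log(e^e+1/E)\}.$$

**Theorem 2 (the $\log\log$ loss).** There is an absolute constant $C$ such that, whenever $kE\le1/e$,
$$\frac{\mathsf C_k(E)}E\le\log\frac1E-\log\log\frac1{kE}+C. \tag{3}$$
On the other hand, if $k\ge L^4/E$, then $\mathsf C_k(E)=g(E)-o(E)$ as $E\to0$.

Taking $k=1$ gives $\mathsf C_{\rm sc}(E)/E=L-\log L+O(1)$, the conjecture of [5]. The same expansion holds for $\mathsf C_k$ whenever $k\le E^{-1+\varepsilon}$ with $\varepsilon>0$ fixed. Coming within $O(1)$ nats per photon of the Holevo limit requires a detector acting jointly on $\Omega(1/E)$ modes. The last assertion of the theorem is a standard coding argument (compare [7]), included to show sharpness.

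**Theorem 3 (the constant term).** As $E\to0$,
$$\mathsf C_{\rm sym}(E)/E=L-\log L+\log2-1+o(1),$$
and direct detection attains this expansion. However, for all sufficiently small $E$,
$$\mathsf C_{\rm sc}(E)\ge\mathsf C_{\rm sym}(E)+6\cdot10^{-5}E .$$

The first statement identifies the constant left open in [1], for zero dark current. The second shows that the theorem of [6] fails once ancillas are allowed. Hence Theorems 1 and 2 cannot be proved by an exact reduction to one symbol.

All results concern coherent-state codewords without feedback to the sender. We do not determine the exact constant term of $\mathsf C_{\rm sc}$.

## 2. Preliminaries

The letter $C$ denotes absolute constants. A scalar added to a matrix means that multiple of the identity.

At a node of the tree, $\mathbb E$ refers to the posterior law of $\alpha$. Let $\{M_y\}$ be the node's POVM and $Y$ its outcome. Write
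$$z=U\alpha,\qquad N=\|z\|^2,\qquad\sigma=\mathbb EN,\qquad\iota=I(\alpha;Y),$$
$$p_y(z)=\langle z|M_y|z\rangle,\qquad q_y=\mathbb Ep_y(z).$$
Let $R=I-\sum U_j^*U_j$, summed over the earlier nodes of the path, and let $R'=R-U^*U\ge0$.

The symbol $\sum_{\rm tree}$ denotes a sum over nodes, each weighted by the probability of reaching it. The total information is $\sum_{\rm tree}\iota$. By (2),
$$\sum_{\rm tree}\sigma\le nE,\qquad\sum_{\rm tree}\operatorname{tr}U^*U\le n. \tag{4}$$

We use four facts.

**(F1)** The logarithm is operator monotone. For a unital positive map $\Phi$ and $X>0$, operator Jensen gives $\Phi(\log X)\le\log\Phi(X)$ and $\Phi(X)^{-1}\le\Phi(X^{-1})$.

**(F2)** With $|X|=(X^*X)^{1/2}$, the Hilbert–Schmidt norm satisfies $\||X|-|X'|\|_2\le\sqrt2\,\|X-X'\|_2$ (Araki and Yamagami [8]).

**(F3)** The function
$$\varphi(r)=\frac{r\log r-r+1}{(\sqrt r-1)^2},\qquad\varphi(1)=2,$$
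is increasing, because $\frac d{dt}\varphi(t^2)=2(t^2-1-2t\log t)/(t-1)^3\ge0$. As $r\to\infty$, $\varphi(r)=\log r-1+o(1)$. Hence $\varphi(r)\le C+\log(1+r)$.

**(F4)** Suppose $X=\sum_yq_yX_y$ with $X_y>0$. Put $S_y=X^{-1/2}X_yX^{-1/2}$ and $D_y=\operatorname{tr}(S_y-1-\log S_y)\ge0$. Then
$$\sum_yq_yD_y=\log\det X-\sum_yq_y\log\det X_y .$$
Since $t\le2+2(t-1-\log t)$, every orthogonal projection $\Pi$ satisfies $\operatorname{tr}\Pi S_y\le2\operatorname{rank}\Pi+2D_y$. In particular, $X_y\le(2+2D_y)X$.

## 3. The converse at low photon number

Informally, a photon that carries $\log(\eta/E)$ nats reveals that about $\eta$ photons lie in a known mode. Those photons lose most of their value, at a cost of order $\eta L$. The best compromise, $\eta\asymp1/L$, gives (1). We make this rigorous with a potential function of the posterior covariance.

### 3.1 One measurement

As in [1], we bound information using a reference output law. Let $|\Delta\rangle=|z\rangle-e^{-N/2}|0\rangle$, so that $\|\Delta\|^2=1-e^{-N}$.

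**Lemma 4.** Let $\omega=|0\rangle\langle0|\oplus\omega_+$ be a faithful positive trace-class operator. Put $Q_y=\operatorname{tr}\omega M_y$ and $r_y=p_y(z)/Q_y$. Then
$$\iota\le\operatorname{tr}\omega_++\mathbb E\sum_y\langle\Delta|M_y|\Delta\rangle\,\varphi\big(\max\{1,e^Nr_y\}\big).$$

*Proof.* For $p\ge0$ and $0\le p_0\le Q$,
$$p\log(p/Q)\le p-p_0+(\sqrt p-\sqrt{p_0})^2\varphi(\max\{1,p/Q\}).$$
If $p\ge Q$, this is an equality at $p_0=Q$, and the right side grows as $p_0$ decreases. If $p_0\le p\le Q$, the left side is nonpositive. If $p<p_0$, bound the left side by $p\log(p/p_0)$ and use (F3).

Apply this with $p=p_y(z)$, $p_0=e^{-N}p_y(0)$ and $Q=e^{-N}Q_y$. The triangle inequality gives $(\sqrt p-\sqrt{p_0})^2\le\langle\Delta|M_y|\Delta\rangle$. Sum over $y$, and use $1-e^{-N}\le N$ and
$$\iota\le\mathbb E\sum_yp_y\log r_y+\log\operatorname{tr}\omega.\qquad\blacksquare$$

For the rest of this section set
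$$\Lambda=\log\frac1{kE}\ge1,\qquad s=\frac1\Lambda,\qquad\Gamma=e^{L-\Lambda/4},\qquad\nu(x)=x-1+e^{-x}.$$
The function $\nu$ is convex, and $\nu(x)\ge\min\{x,x^2\}/e$. Write $\bar\nu=\mathbb E\nu(N)$.

Restrict the POVM to the Fock space over $\operatorname{ran}U$. Define
$$\Xi=\mathbb E\alpha\alpha^*,\qquad\Omega=U(\Xi+E)U^*,\qquad w=\operatorname{tr}\Omega,\qquad h=z^*\Omega^{-1}z .$$
Then $\sigma\le w\le\sigma+kE$, and $\sum_{\rm tree}w\le2nE$ by (4).

Choose $\omega_+=\bigoplus_{j\ge1}\omega_j$, where $\omega_j$ is the compression of $2^{-j}\,\Omega\otimes(I/k)^{\otimes(j-1)}$ to the symmetric $j$-photon space. Then $\operatorname{tr}\omega_+\le w$. Put
$$\chi_y=\frac{\operatorname{tr}\omega_+M_y}{Q_y}\in[0,1],\qquad T=\sum_yr_yM_y,\qquad\pi=\sum_y\chi_yp_y(z)=\operatorname{tr}\omega_+T .$$
Both $T$ and $\pi$ depend on $z$. Let $T_j$ be the compression of $T$ to the $j$-photon space. Since $p_y(z)\le2p_y(0)+2\langle\Delta|M_y|\Delta\rangle$,
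$$\pi\le\min\{1,\,2w+2N\},\qquad\mathbb E\pi\le4w. \tag{5}$$

**Lemma 5.** There are numbers $\epsilon\ge0$ at the nodes, with $\sum_{\rm tree}\epsilon\le CnE$, such that
$$\iota\le L\sigma-\Lambda\bar\nu+\epsilon, \tag{6}$$
$$\iota\le\mathbb E\big[z^*\log(\Gamma+T_1)z\big]-\tfrac12\Lambda\bar\nu+\epsilon. \tag{7}$$

*Proof.* Lemma 4, (F3) and (F1) give
$$\iota\le Cw+\mathbb E\langle\Delta|\log(1+T)|\Delta\rangle .$$
By Cauchy–Schwarz, the compression of $1+T$ to the sectors $1\le j\le J$ is at most $\bigoplus_j2^j(1+T_j)$. Apply (F1) and let $J\to\infty$. With $P_j=e^{-N}N^j/j!$ and $u=z/\|z\|$, this yields
$$\iota\le Cw+\mathbb E\sum_{j\ge1}P_j\,\langle u^{\otimes j},\log(1+T_j)u^{\otimes j}\rangle. \tag{8}$$

Since $\operatorname{tr}\omega_jT_j\le\pi$, we have $T_j\le\pi\omega_j^{-1}$. By (F1),
$$\langle u^{\otimes j},T_ju^{\otimes j}\rangle\le2^jk^{j-1}\pi h/N .$$
Use scalar Jensen, $\log(1+x)\le L+Ex$, and $\log k=L-\Lambda$. The $j$th inner product in (8) is then at most
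$$jL-(j-1)\Lambda+j\log2+E\pi h/N. \tag{9}$$
Now $\sum_{j\ge1}(j-1)P_j=\nu(N)$ and $\sum_{j\ge1}P_j\le N$. This proves (6) with $\epsilon=Cw+E\,\mathbb E[\pi h]$.

For (7), use (9) only for $j\ge2$, where
$$jL-(j-1)\Lambda\le j\log\Gamma-\tfrac12(j-1)\Lambda .$$
The $j=1$ term and the terms $j\log\Gamma$ add up to
$$e^{-N}z^*\log(1+T_1)z+(1-e^{-N})N\log\Gamma\le z^*\log(\Gamma+T_1)z .$$

It remains to sum $\epsilon$. Apply (F4) to $X=\Xi+E$ and $X_y=\mathbb E[\alpha\alpha^*\mid y]+E$. Use the projection $\Pi=X^{1/2}U^*\Omega^{-1}UX^{1/2}$, whose rank is at most $k$. This gives $\mathbb E[h\mid y]\le2k+2D_y$. By (5),
$$\mathbb E[\pi h]=\sum_y\chi_yq_y\,\mathbb E[h\mid y]\le8kw+2\sum_yq_yD_y .$$
Over the tree, the sums $\sum_yq_yD_y$ telescope to at most $\log\det(1+\Xi_{\rm root}/E)\le n$. Since $kE\le1$, we obtain $\sum_{\rm tree}\mathbb E[\pi h]\le18n$. ∎

### 3.2 The potential

The stored fields before and after the tap are $\xi=R^{1/2}\alpha$ and $\xi'=R'^{1/2}\alpha$. Put $V=UR^{-1/2}$ and $A=R'^{1/2}R^{-1/2}$, with inverses taken on the range. These are contractions, and
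$$z=V\xi,\qquad\xi'=A\xi,\qquad\xi=V^*z+A^*\xi' .$$
Let $\Sigma=\mathbb E\xi\xi^*$, $\Sigma'=\mathbb E\xi'\xi'^*$ and $\Sigma'_y=\mathbb E[\xi'\xi'^*\mid y]$.

Define $f(0)=0$ and
$$f'(x)=2+\log\Big(\frac sx+\frac sE\Big)-\frac\Lambda8\,\frac x{s+x}.$$
We need three properties.

1. The function $f(x)-\frac18\log(s+x)$ is concave, since its derivative is $2+\log(s/x+s/E)-\Lambda/8$. In particular, $f$ is concave.
2. Integration gives $f(E)\le E(L-\log\Lambda+4)$.
3. We have $f'(x)\ge\log(\Gamma+s/x)\ge0$. For $x\le s^2$, the subtracted term is at most $1/8$, and $s/E\ge e\Gamma/4$. For $x>s^2$, we have $s/x\le\Lambda\le\Gamma$ and $f'(x)\ge\log\Gamma+2+\Lambda/8-\log\Lambda\ge\log(2\Gamma)$.

The potential is $F(\Sigma)=\operatorname{tr}f(\Sigma)\ge0$. The matrix $\Sigma'$ has the same nonzero eigenvalues as $\Sigma-\Sigma^{1/2}V^*V\Sigma^{1/2}$. Concavity of $F$ and property 3 give
$$F(\Sigma)-F(\Sigma')\ge W:=\operatorname{tr}V\Sigma\log(\Gamma+s\Sigma^{-1})V^*\ge\sigma\log\Gamma. \tag{10}$$
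From now on, $D_y$ is given by (F4) for $X_y=\Sigma'_y+s$, and $D=\sum_yq_yD_y$. Property 1 gives
$$F(\Sigma')-\sum_yq_yF(\Sigma'_y)\ge D/8. \tag{11}$$

**Lemma 6.** At every node, $\iota\le W+D/8+Cw+\epsilon$.

*Proof.* If $\sigma\ge1$, then $\bar\nu\ge\sigma/e\ge\sigma/4$, so (6) and (10) suffice. If $\sigma=0$, then $\iota=0$. Assume $0<\sigma<1$.

The identity $\xi=V^*z+A^*\xi'$ gives
$$\xi\xi^*\le2A^*\xi'\xi'^*A+2N,\qquad A^*\Sigma'A\le2\Sigma+2\sigma .$$
Also $\Sigma'_y\le(2+2D_y)(\Sigma'+s)$ by (F4). Hence
$$\mathbb E[r_y\xi\xi^*]=\frac{q_y}{Q_y}\mathbb E[\xi\xi^*\mid y]\le t_y(\Sigma+s), \tag{12}$$
where
$$t_y=\frac{q_y}{Q_y}\Big(8(1+D_y)(1+\Lambda\sigma)+2\Lambda\,\mathbb E[N\mid y]\Big).$$

The map $J:v\mapsto\xi^*\Sigma^{-1/2}v$ is an isometry from $\operatorname{ran}\Sigma$ into $L^2$ of the posterior. Regard $r_y$ as a multiplication operator. Then (12) gives $J^*r_yJ\le t_y(1+s\Sigma^{-1})$.

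Let $M_{y,1}$ be the one-photon compression of $M_y$, and put $\bar M=\sum_yt_yM_{y,1}$. The random vector $\bar z$ equals $(J\otimes I)\zeta$, where $\zeta=\sum_i\Sigma^{1/2}V^*e_i\otimes e_i$. By (F1),
$$\begin{aligned}
\mathbb E[z^*\log(\Gamma+T_1)z]
&=\Big\langle\bar z,\ \log\Big(\Gamma+\sum_yr_y\otimes M_{y,1}^{\mathsf T}\Big)\bar z\Big\rangle\\
&\le\big\langle\zeta,\ \log\big(\Gamma+(1+s\Sigma^{-1})\otimes\bar M^{\mathsf T}\big)\zeta\big\rangle\\
&\le\big\langle\zeta,\ \log\big((\Gamma+s\Sigma^{-1})\otimes(1+\bar M^{\mathsf T})\big)\zeta\big\rangle\\
&=W+\mathbb E[z^*\log(1+\bar M)z]\\
&\le W+\sigma\log\big(1+\mathbb E[z^*\bar Mz]/\sigma\big).
\end{aligned}\tag{13}$$

Since $\mathbb Ezz^*\le\Omega=2\omega_1$, we have $\mathbb E[z^*M_{y,1}z]\le2\chi_yQ_y$. By (5),
$$\mathbb E[z^*\bar Mz]\le C(1+\Lambda\sigma)(w+D)+4\Lambda\,\mathbb E[\pi N].$$
Put $b=\Lambda\bar\nu/\sigma$. From $\sigma^2\le e\bar\nu$ we get $\Lambda\sigma\le eb$. From (5) and $kE=e^{-\Lambda}\le1/\Lambda$ we get
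$$\Lambda\,\mathbb E[\pi N]\le2\Lambda\sigma(\sigma+kE)+2e\Lambda\bar\nu\le C\sigma(1+b).$$
The last term of (13) is therefore at most
$$\sigma\log\big[C(1+b)(1+w/\sigma)(1+D/\sigma)\big]\le Cw+\tfrac12\Lambda\bar\nu+D/8 .$$
Here we used $\log(1+x)\le ax+\log(1/a)$ for $0<a\le1$. Substitute into (7). ∎

Sum Lemma 6 over the tree. By (10) and (11), the potential telescopes:
$$\sum_{\rm tree}\iota\le F(\Sigma_{\rm root})+CnE\le nf(E)+CnE\le nE(L-\log\Lambda+C).$$
This proves (3).

## 4. An information-loss inequality

Theorem 1 needs a different tool. We show that a local measurement can nearly preserve Holevo information only if the measured state is nearly identifiable from the whole system. The inequality holds in any dimension.

A pure-state ensemble $\{p_m,\psi_m\}$ has Gram matrix $G_{mm'}=\sqrt{p_mp_{m'}}\langle\psi_m,\psi_{m'}\rangle$. Its Holevo information is $-\operatorname{tr}G\log G$. The numbers $|(G^{1/2})_{mm'}|^2$ are the joint law of the label and the output of the square-root measurement.

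**Proposition 7.** Let $\{p_m,\ a_m\otimes b_m\}$ be a finite ensemble of pure product states on $AB$, with Gram matrix $G$. Let $Y$ be the outcome of a finite POVM on $A$, and let
$$\ell=S(AB)-I(m;Y)-S(B\mid Y)$$
be the Holevo information lost by measuring. Then
$$\sum_{m,m'}|(G^{1/2})_{mm'}|^2\,\big(1-|\langle a_m,a_{m'}\rangle|^2\big)\le C\ell .$$

The first step adapts the complex-interpolation method for recoverability inequalities [9, 10].

*Proof.* Refining the POVM can only decrease $\ell$. So assume that it has rank-one elements $\phi_y\phi_y^*$ on the span of the $a_m$.

Put $X_y=\operatorname{diag}_m\langle\phi_y,a_m\rangle$. Write $X_y=P_yV_y$, with $P_y=|X_y|$ and $V_y$ diagonal and unitary. Let $G_B$ be the Gram matrix of $\{p_m,b_m\}$, and put $G_y=X_y^*G_BX_y$. Then
$$\sum_yP_y^2=I,\qquad\sum_yG_y=G .$$
Up to normalization and phases, $G_y$ is the Gram matrix of the posterior ensemble on $B$. Consequently,
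$$\ell=\sum_y\operatorname{tr}G_y\big(\log G_y-\log G-\log P_y^2\big).$$

*Step 1: interpolation.* Taking powers on supports, define
$$\Theta(\zeta)=\sum_y\operatorname{tr}G_y^{1-\zeta}G^\zeta P_y^{2\zeta},\qquad v(\zeta)=2-\operatorname{Re}\Theta(\zeta)-\operatorname{Re}\Theta(\bar\zeta).$$
The function $v$ is bounded and harmonic on $0\le\operatorname{Re}\zeta\le\frac12$. We have $\Theta(0)=1$ and $\Theta'(0)=-\ell$. On the left boundary, $|\Theta|\le1$, so $v\ge0$. On the right boundary,
$$2v(\zeta)=\sum_y\|G_y^\zeta-G^\zeta P_y^{2\zeta}\|_2^2+\sum_y\|G_y^\zeta-P_y^{2\zeta}G^\zeta\|_2^2. \tag{14}$$
Let $\mu$ be the infimum of $v$ on the right boundary. The maximum principle gives $v(x)\ge2\mu x$ for $0\le x\le\frac12$. Differentiating at $0$ gives $\mu\le\ell$.

Fix $\ell'>\ell$. Choose $\zeta$ on the right boundary with $v(\zeta)\le\ell'$. For families of matrices indexed by $y$, or by $(y,y')$, write $\approx$ if the sum of their squared Hilbert–Schmidt distances is at most $C\ell'$.

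*Step 2: removing the imaginary powers.* We use two elementary inequalities, each checked entrywise in an eigenbasis:

- $\|[|Z|,T]\|_2\le\|[Z,T]\|_2$ for normal $Z$;
- $\|PH-P^{1/2}HP^{1/2}\|_2\le\|[P,H]\|_2$ for $P,H\ge0$.

The matrix $P^{1/2}HP^{1/2}$ is positive. So the second inequality and (F2) show that
$$PH,\ HP,\ |PH|,\ |HP|\ \text{ lie within }C\|[P,H]\|_2\text{ of one another.} \tag{15}$$

Put $H=G^{1/2}$. By (14), $[G^\zeta,P_y^{2\zeta}]\approx0$. The first inequality gives $[H,P_y^{2\zeta}]\approx0$, and then $[H,P_y]\approx0$. Using (14), (F2) and (15),
$$G_y^{1/2}=|G_y^\zeta|\approx|HP_y^{2\zeta}|\approx|P_y^{2\zeta}H|=|P_yH|\approx HP_y. \tag{16}$$

*Step 3: comparing two outcomes.* Multiplying a family on either side by $X_{y'}$ or $P_{y'}$, and summing over $y'$, preserves its total squared norm. Hence $[H,P_yP_{y'}]\approx0$. By (16), (F2) and (15),
$$|G_y^{1/2}X_{y'}|\approx|HP_yP_{y'}V_{y'}|\approx V_{y'}^*HP_yP_{y'}V_{y'} .$$
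The left side is symmetric in $y,y'$, because its square is $X_{y'}^*X_y^*G_BX_yX_{y'}$. Therefore
$$V_{y'}^*HP_yP_{y'}V_{y'}\approx V_y^*HP_{y'}P_yV_y .$$
Multiply on the left by $V_yV_{y'}$, and commute one factor $P$ through $H$ on each side. This gives
$$X_yHX_{y'}\approx X_{y'}HX_y .$$
Finally, Lagrange's identity gives
$$\sum_{y,y'}\|X_yHX_{y'}-X_{y'}HX_y\|_2^2=2\sum_{m,m'}|H_{mm'}|^2\big(1-|\langle a_m,a_{m'}\rangle|^2\big).$$
Let $\ell'\downarrow\ell$. ∎

## 5. A gap at every photon number

We compare the receiver with the Holevo information of a slightly attenuated field. If a measurement loses little information, Proposition 7 says that the tapped amplitude was already identifiable. The missing light would then have added little. Otherwise, the loss outweighs the value of the missing light.

### 5.1 The comparison field

Fix $0<\delta\le1/4$. At a node, let $\Phi$ be the entropy of the posterior mixture of the coherent states with amplitudes $(\delta+(1-2\delta)R)^{1/2}\alpha$. Thermal states maximize entropy at given energy, so $\Phi_{\rm root}\le ng((1-\delta)E)$.

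For $0\le\kappa\le1$, put
$$K_\kappa=\delta+(1-2\delta)R'+\kappa U^*U .$$
The posterior ensembles $|K_\kappa^{1/2}\alpha\rangle$ and $|\sqrt\kappa z\rangle\otimes|K_0^{1/2}\alpha\rangle$ have the same Gram matrix $G_\kappa$. Index it by the distinct codewords of positive posterior probability. It is invertible, because distinct coherent states are linearly independent. Let $S(\kappa)$ be its entropy, so that $\Phi=S(1-2\delta)$.

Let $\ell$ be the loss in Proposition 7 for the product ensemble at $\kappa=1$ and the node's POVM. Write $\Phi_y$ for the potentials of the children. Then
$$\iota=\Phi-\sum_yq_y\Phi_y+\big[S(1)-S(1-2\delta)-\ell\big]. \tag{17}$$

Define
$$\tau(\kappa)=\operatorname{tr}UK_\kappa^{-1}U^*=\frac d{d\kappa}\log\det K_\kappa,\qquad\tau=\tau(1/2)\le2k .$$
Since $\tau(\kappa)$ is nonincreasing, $\tau\le2(\log\det K_{1-2\delta}-\log\det K_0)$. This telescopes:
$$\sum_{\rm tree}\tau\le2n\log(1/\delta). \tag{18}$$

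For a vector-valued function $u$ of $z$, put
$$\mathcal D_\kappa(u)=\sum_{m,m'}|(G_\kappa^{1/2})_{mm'}|^2\,\|u(z_m)-u(z_{m'})\|^2 .$$
This is the mean square error of the square-root measurement in estimating $u(z)$. We write $\mathcal D_\kappa(z)$ when $u$ is the identity.

**Lemma 8.** For $\frac12\le\kappa\le1$, we have $S'(\kappa)\le C\sqrt{\tau\,\mathcal D_\kappa(z)}$.

*Proof.* Write $G=G_\kappa$ and $Z_i=\operatorname{diag}_m(z_{m,i})$. The formula for coherent-state overlaps gives
$$G'=\sum_i\big(Z_i^*GZ_i-\tfrac12Z_i^*Z_iG-\tfrac12GZ_i^*Z_i\big).$$
Let $(\lambda_a,v_a)$ be the eigenpairs of $G$, and put $c_{ab}=\sum_i|\langle v_a,Z_iv_b\rangle|^2$. The $Z_i$ are normal, so
$$\sum c_{ab}\lambda_a=\sum c_{ab}\lambda_b=\sigma,\qquad S'(\kappa)=\sum c_{ab}\lambda_a\log\frac{\lambda_a}{\lambda_b}.$$
Also
$$\mathcal D_\kappa(z)=\sum_i\|[Z_i,G^{1/2}]\|_2^2=\sum c_{ab}\big(\sqrt{\lambda_a}-\sqrt{\lambda_b}\big)^2 .$$

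Let $\Psi$ have columns $\sqrt{p_m}\,|K_\kappa^{1/2}\alpha_m\rangle$. The vectors $\psi_a=\Psi v_a/\sqrt{\lambda_a}$ are orthonormal eigenvectors of $\rho=\Psi\Psi^*$. Let $\hat b_i$ be the combination of annihilation operators given by row $i$ of $UK_\kappa^{-1/2}$. Then $\hat b_i\Psi=\Psi Z_i$, so
$$\langle\psi_a,\hat b_i\psi_b\rangle=\sqrt{\lambda_a/\lambda_b}\,\langle v_a,Z_iv_b\rangle .$$
Bessel's inequality and the commutation relations give
$$\sum c_{ab}\lambda_a^2/\lambda_b\le\sum_i\operatorname{tr}\rho\,\hat b_i\hat b_i^*=\sigma+\tau(\kappa).$$
Hence $\sum c_{ab}(\lambda_a-\lambda_b)^2/\lambda_b\le\tau$. Since $\varphi(r)\le C(1+\sqrt r)$,
$$S'(\kappa)=\sum c_{ab}\big(\sqrt{\lambda_a}-\sqrt{\lambda_b}\big)^2\varphi\Big(\frac{\lambda_a}{\lambda_b}\Big)\le C\sum c_{ab}\big|\sqrt{\lambda_a}-\sqrt{\lambda_b}\big|\frac{|\lambda_a-\lambda_b|}{\sqrt{\lambda_b}} .$$
Apply Cauchy–Schwarz. ∎

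**Lemma 9.** Suppose $u$ is 1-Lipschitz and $\|u(z_m)\|\le r$ for all $m$. Then, for $1-2\delta\le\kappa\le1$,
$$\mathcal D_\kappa(u)\le C(1+r^2)\ell+Cr^2\delta^2\sigma .$$

*Proof.* Put $x=\|z_m-z_{m'}\|^2$. Then $|\langle z_m|z_{m'}\rangle|^2=e^{-x}$ and $\min\{x,4r^2\}\le C(1+r^2)(1-e^{-x})$. Proposition 7 gives $\mathcal D_1(u)\le C(1+r^2)\ell$.

Next, $\||\sqrt\kappa z\rangle-|z\rangle\|^2\le4\delta^2N$. By (F2), $\|G_\kappa^{1/2}-G_1^{1/2}\|_2^2\le8\delta^2\sigma$. Hence $\mathcal D_\kappa(u)\le2\mathcal D_1(u)+64r^2\delta^2\sigma$. ∎

Let $\mathcal D$ be the maximum of $\mathcal D_\kappa(z)$ over $1-2\delta\le\kappa\le1$. Lemma 8 gives
$$S(1)-S(1-2\delta)\le C\delta\sqrt{\tau\mathcal D}. \tag{19}$$

### 5.2 Arbitrary detectors: proof of Theorem 1(a)

Nodes with $\tau=0$ contribute nothing to (19). At other nodes, put $r^2=\delta^{-2/3}\tau$. Let $u$ be the nearest-point projection onto the ball of radius $r$, and let $v(z)=z-u(z)$. Both maps are 1-Lipschitz, and $v$ vanishes on the ball.

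Heterodyne detection of $|K_\kappa^{1/2}\alpha\rangle$ yields $z+\gamma$, where $\gamma$ is independent Gaussian noise. For $\kappa\ge\frac12$, it satisfies $\mathbb E\|\gamma\|^2\le\tau$ and $\mathbb E\|\gamma\|^4\le2\tau^2$.

The mean square error of the square-root measurement is at most twice that of any other measurement (Mishra, Lami and Wilde [11, Theorem 3.6]). Comparing with the estimator $v(z+\gamma)$ gives
$$\mathcal D_\kappa(v)\le2\,\mathbb E\big[\|\gamma\|^2\,\mathbf 1\{\|z\|+\|\gamma\|>r\}\big]\le\frac{C\tau(\sigma+\tau)}{r^2}=C\delta^{2/3}(\sigma+\tau).$$
Now $\mathcal D_\kappa(z)\le2\mathcal D_\kappa(u)+2\mathcal D_\kappa(v)$. Lemma 9 and $\tau\le2k$ give
$$\mathcal D\le Ck\delta^{-2/3}\big(\ell+\delta^{4/3}(\sigma+\tau)\big).$$
By (19) and the arithmetic–geometric mean inequality, the bracket in (17) is at most $Ck\delta^{4/3}(\sigma+\tau)$.

Sum (17) using (4) and (18). Concavity of $g$ gives $g((1-\delta)E)\le g(E)-\delta E\log(1+1/E)$. Therefore
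$$\mathsf C_k(E)\le g(E)-\delta E\log(1+1/E)+Ck\delta^{4/3}\big(E+\log(1/\delta)\big).$$
For small $\delta$, the right side is less than $g(E)$. ∎

### 5.3 Photon counters: a uniform bound

Counting photons in $|z+\beta\rangle$ can be simulated by counting in $t$ successive taps $|(z+\beta)/\sqrt t\rangle$ and adding the counts. This preserves (2) and cannot decrease the information. The code is finite, so we may assume that $\|z\|^2\le r^2:=\min\{1,1/E\}$ at every node.

Lemma 9 now applies to the identity map and gives $\mathcal D\le C(\ell+r^2\delta^2\sigma)$. By (19), the bracket in (17) is at most $C\delta^2(\tau+r^2\sigma)$. Summing,
$$\mathsf C_{\rm sc}(E)\le g(E)-\delta E\log(1+1/E)+C\delta^2\log(1/\delta). \tag{20}$$

## 6. Completing Theorems 1 and 2

**PPM.** Use frames of $q=\lceil2/(LE)\rceil$ modes and pulse energy $\eta=qE\sim2/L$. As in [3], direct detection achieves photon efficiency
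$$\frac{1-e^{-\eta}}\eta\log q=L-\log L+\log2-1+o(1). \tag{21}$$

**Proof of Theorem 1(b).** By (3) and (21), the gap is $E(\log L+O(1))$ as $E\to0$. This settles $E\le E_0$ for a small absolute constant $E_0$.

For $E\ge E_0$, the function $E\log(1+1/E)$ is bounded below. So (20), with a fixed small $\delta$, bounds the gap below by a positive constant. Heterodyne detection achieves $\log(1+E)\ge g(E)-1$, which bounds the gap above. ∎

**Proof of the last assertion of Theorem 2.** We follow [12]. Take $n=\lceil L^4/E\rceil\le k$ and $\varepsilon=L^{-4/3}$. Draw $M=\lceil e^{(1-2\varepsilon)ng(E)}\rceil$ independent Gaussian codewords with energy $E$ per mode. Their expected state $\rho$ is thermal.

Let $\Pi$ project onto total photon number at least $(1-\varepsilon)nE$. Then $\|\Pi\rho\|\le e^{-(1-\varepsilon)ng(E)}$. Chebyshev's inequality gives $\operatorname{tr}\rho(1-\Pi)\le2\varepsilon$.

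Use the square-root measurement of the projected codewords. Applying $\sqrt x\ge\frac32x-\frac12x^2$ to their unweighted Gram matrix bounds the expected error probability by
$$2\operatorname{tr}\rho(1-\Pi)+(M-1)\operatorname{tr}(\Pi\rho)^2=O(\varepsilon).$$
By Fano's inequality, the expected information per mode is at least $(1-O(\varepsilon))g(E)=g(E)-o(E)$. The codebooks have energy $E$ per mode on average, and $\mathsf C_k$ is concave by time sharing. The claim follows. ∎

## 7. Proof of Theorem 3

### 7.1 At most $n$ measurements

The lower bound is (21). For the upper bound, apply Lemma 4 with
$$\omega_+=E|1\rangle\langle1|+L^{-1/2}E\sum_{j\ge2}2^{-j}|j\rangle\langle j|,$$
written in the photon-number basis. Its trace is $E(1+o(1))$. Since $r_y\le\langle z|\omega^{-1}|z\rangle$, we get $\iota\le E(1+o(1))+\mathbb E[N\psi(N)]$, where
$$\psi(N)=\frac{1-e^{-N}}N\ \varphi\Big(1+\frac NE\big(1+2\sqrt L\,Ne^{2N}\big)\Big).$$
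By (F3), the following estimates hold uniformly in each range.

- For $N\le L^{-2}$: $\ \psi\le L-2\log L+O(1)$.
- For $L^{-2}\le N\le L^{-3/4}$: $\ \psi=L+\log N-1-NL/2+o(1)$.
- For $N\ge L^{-3/4}$: $\ \psi\le L-\frac13L^{1/4}+\log L+O(1)$.

The function $\log N-NL/2$ is largest at $N=2/L$. So $\sup\psi=L-\log L+\log2-2+o(1)$. Summing over at most $n$ measurements and using (4) proves the expansion.

### 7.2 A better receiver

Keep $q$ and $\eta$ as in (21). Put $c=1/200$ and $m=\lfloor c/\eta\rfloor$.

**The code.** Give each vertex $v$ of the complete graph on $m$ vertices an independent uniform label $x_v\in\mathbb Z_q$. Give each edge an independent uniform sign. For each edge $uv$ with $u<v$, send a frame of $q$ modes. It has a single pulse, at position $x_u-x_v$, with amplitude $\pm\sqrt\eta$ according to the edge's sign. The energy per mode is $E$, and the total energy is $\mathcal N=\binom m2\eta$.

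**The receiver.** Split the entire field into $t$ equal portions and detect them in turn. Maintain the connected components of the graph formed by edges that have produced clicks. All label differences within a component are known.

Suppose $\{u,v\}$ is a two-vertex component and $w$ is an isolated vertex. The relative pulse position of the frames $uw$ and $vw$ is then known. In the current portion, align these two frames and combine them on balanced beam splitters before counting. All their light leaves through one port. A click therefore reveals both $x_u-x_w$ and the product of the two signs.

Do this for all such pairs of frames, which are disjoint. Count all other frames directly.

**Analysis.** Attribute each click of a combined pair to one of its two edges at random. The edges then receive independent Poisson counts of mean $\eta/t$ in each portion. So the final components are those of the random graph $G(m,1-e^{-\eta})$.

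The record determines $m-\#\text{components}$ independent label differences. This number is at least $\#\text{edges}-\#\text{cycles}$. Its expectation is therefore at least
$$\binom m2(1-e^{-\eta})-\sum_{j\ge3}\frac{m(m-1)m^{j-2}\eta^j}{2j}\ \ge\ \mathcal N\Big(1-\frac\eta2-\frac{\eta c}{3(1-c)}\Big).$$

The record also determines one sign product for each three-vertex component with exactly two clicks, provided they occur in different portions. These products involve disjoint edges. Their expected number is
$$\binom m3\,3\eta^2e^{-3(m-2)\eta}\Big(1-\frac1t\Big)=\mathcal N\big(ce^{-3c}+o(1)\big),$$
where we let $t\to\infty$ as $E\to0$.

Each label difference divides the number of possible messages by $q$, and each sign product divides it by $2$. Since $\eta\log q\to2$, the information per photon is at least
$$L-\log L+\log2-1+\Big[ce^{-3c}\log2-\frac{2c}{3(1-c)}\Big]+o(1).$$
The bracket is positive for small $c$ because $\log2>2/3$. At $c=1/200$ it exceeds $6.4\cdot10^{-5}$. ∎
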